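# A short proof of uniform bootstrap validity for $L_p$ tests of functional inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Song and Whang established the uniform asymptotic validity of a bootstrap test of functional inequalities by Poissonization. We give a short proof that uses no Poissonization, no central limit theorem and no separate treatment of degenerate cases. One Lindeberg estimate compares the statistic and its bootstrap with a Gamma multiplier statistic. The distribution function of the latter is log-concave, which supplies the anti-concentration needed. We also make explicit two conditions that the original proof uses without stating them, and show that the theorem is false if either is deleted.

## 1. Previous work and what is new

Lee, Song and Whang [LSW] test inequalities between nonparametric functions. They use a one-sided $L_p$ statistic and the contact-set bootstrap of Linton, Song and Whang [LiSW]. Their main result, Theorem 1, says that the test has asymptotic level $\alpha$ uniformly over the null, including distributions for which the statistic is degenerate. All references to [LSW] are to the arXiv version dated 16 June 2015.

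Theirs is the only proof I know. It rests on 24 lemmas (1, A1–A4, B1–B9 and C3–C12). It Poissonizes the sample as in [GMZ], regularizes covariance matrices, applies the Berry–Esseen theorems of Sweeting and Shergin, and de-Poissonizes uniformly. It then repeats these steps for the bootstrap. Poissonization is still the method used for related statistics [O].

This paper contributes the following.

1. **A short proof** (Sections 3 and 4). It covers every $p\ge1$, both forms of the statistic, every bandwidth allowed in [LSW], and all degenerate cases.
2. **Fewer assumptions.** Assumptions A6(ii), B2 and B3 of [LSW] are not needed, nor is the upper bound in A4(ii). Moments of order $\max(6,p)$ replace moments of order $2p+4$.
3. **A correction.** Read literally, Theorem 1 of [LSW] is false. Its proof uses two unstated conditions, called (V) and (E) below. We prove the theorem with them, and Section 5 shows that neither can be deleted. Condition (V) is vacuous for $p\le3$. Condition (E) is unnecessary if the bootstrap mean in the critical value is replaced by the median.

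Several ingredients are known. Lindeberg's method with third-moment matching was applied to the bootstrap by Deng and Zhang [DZ] and Zhilova [Z]. Cattaneo, Masini and Underwood [CMU] use it to obtain bootstrap couplings at rate $n^{-1/4}$ in fixed dimension. Their bounds depend on dimension or entropy, which the assumptions of [LSW] do not control. Gamma multipliers go back to Liu [L]. Fang and Seo [FS] obtain anti-concentration above the median for a convex statistic, assuming a Gaussian coupling.

The step I have not seen elsewhere is to use three properties of the Gamma law together. Its skewness matches third moments. Its infinite divisibility makes the plain Lindeberg swap applicable. Its log-concavity replaces asymptotic normality.

The proof cites two classical results.

- **Prékopa's theorem** [P]. If $g(w,t)$ is log-concave on $\mathbb R^n\times\mathbb R$, then $t\mapsto\int g(w,t)\,dw$ is log-concave.
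- **Rosenthal's inequalities** [R]. For $q\ge2$ and independent centered $\zeta_i\in\mathbb R^J$, both $E|\sum\zeta_i|^q$ and $E(\sum|\zeta_i|^2)^{q/2}$ are at most $C_{q,J}\{(\sum E|\zeta_i|^2)^{q/2}+\sum E|\zeta_i|^q\}$.

## 2. The theorem

### The test

The data $Z_i=(Y_i,X_i)$, $i\le n$, are i.i.d. with law $P$, and $X_i\in\mathbb R^d$. A star refers to the nonparametric bootstrap. Points of the compact set $S=\mathcal X\times\mathcal T$ are written $s=(x,\tau)$. We normalize Lebesgue measure $ds$ on $S$ to have mass one, which only changes the constant $\eta$ below. All functions are jointly measurable.

For $j\le J$, let $\hat v_j$ estimate a deterministic function $v_{n,j}$ on $S$, with rate $r_{n,j}$, scale estimator $\hat\sigma_j$ and bandwidth $h$. Put
$$
\hat u_j=\frac{r_{n,j}\hat v_j}{\hat\sigma_j},\qquad
\hat e_j=\frac{r_{n,j}(\hat v_j-v_{n,j})}{\hat\sigma_j},\qquad
\hat e_j^*=\frac{r_{n,j}(\hat v_j^*-\hat v_j)}{\hat\sigma_j^*},
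$$
and write $N=nh^d$ and $\rho=h^{d/2}$.

Fix $p\ge1$. For $A\subset\{1,\dots,J\}$, let $\Lambda_A(v)$ be $\max_{j\in A}(v_j)_+^p$ or $\sum_{j\in A}(v_j)_+^p$, with the same choice throughout and $\Lambda_\emptyset=0$.

Given a data-dependent threshold $\hat c$, let $\hat A(s)=\{j:|\hat u_j(s)|\le\hat c\}$ if $\max_j\hat u_j(s)\le\hat c$, and $\hat A(s)=\emptyset$ otherwise. The sets $\{s:\hat A(s)=A\}$ are the estimated contact sets of [LSW]. The statistics are
$$
\hat\theta=\int\Lambda_{\{1,\dots,J\}}(\hat u(s))\,ds,\qquad
\hat\theta^*=\int\Lambda_{\hat A(s)}(\hat e^*(s))\,ds .
$$
Fix $\alpha\in(0,1)$ and $\eta>0$. Let $c_\alpha^*$ be the bootstrap $(1-\alpha)$-quantile of $\hat\theta^*$. The test rejects when $\hat\theta$ exceeds
$$
c^*_{\alpha,\eta}=\max\{c_\alpha^*,\ E^*\hat\theta^*+\eta\rho\}.
$$

### The assumptions

Let $b_s(Z)\in\mathbb R^J$ have coordinates $\beta_{n,x,\tau,j}(Y_j,(X-x)/h)$, the influence functions of [LSW]. Define
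$$
\xi_i(s)=\frac{b_s(Z_i)-Eb_s(Z)}{\sqrt N},\qquad
\hat\xi_i=\xi_i-\bar\xi,\qquad
G=\sum_{i=1}^n\xi_i,\qquad G^*=\sum_{i=1}^n\xi_i^* .
$$
Here $\bar\xi=G/n$, and $\xi_i^*=\hat\xi_l$ when $Z_i^*=Z_l$.

Let $\mathcal P_0$ be the class of null distributions. All conditions below hold uniformly over $\mathcal P_0$. For starred quantities, $o_P$ refers to the joint law of the data and the resample. By Markov's inequality, this is equivalent to $o_{P^*}$ in [LSW]. Brackets name the assumptions of [LSW] from which each hypothesis comes.

- **(H1)** [A1, B1] $v_{n,j}\le0$, $\ \sup_s|\hat e-G|=o_P(\rho)$ and $\sup_s|\hat e^*-G^*|=o_P(\rho)$.
- **(H2)** [A3] $\sup_s|\hat e|=O_P(\sqrt{\log n})$.
- **(H3)** [A4(ii), A5] $P(\hat c\ge c_n)\to1$ for constants with $c_n/\sqrt{\log n}\to\infty$. Also $\sup_s|\hat\sigma_j/\sigma_{n,j}-1|=o_P(1)$ for deterministic functions $\sigma_{n,j}>0$.
- **(H4)** [A2, A6(i)] $b_s(Z)=0$ unless $X\in x+hK_0$, for a fixed compact set $K_0$. Also $\sup_sE|b_s(Z)|^M\le Ch^d$ for some $M\ge\max(6,p)$.
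- **(H5)** [A4(i), B4] For some $\kappa>0$ and all large $n$, $h\le1$ and $nh^{3d}\ge n^\kappa$.

Assumption A6(i) bounds $E[|\beta_{n,x,\tau,j}(Y_j,u)|^M\mid X=z]f(z)$, where $f$ is the density of $X$. Integrating over $z=x+hu$ gives (H4). ([LSW] print the same letter for $x$ and $z$, but use the bound in this way.) Assumption B4 gives $nh^{d(3M-4)/(M-2)}\ge1$ for large $n$, and hence (H5) with $\kappa=2/(3M-4)$.

Define the deterministic quantities
$$
u_j=r_{n,j}v_{n,j}/\sigma_{n,j},\qquad A(s)=\{j:u_j(s)\ge-c_n/4\}.
$$
The two unstated conditions are as follows.

- **(V)** If $p>3$, then $\sup_sE|b_s(Z)|^2\le Ch^d$.
- **(E)** $E^*\int\Lambda_{A(s)}(\hat e^*(s))\,ds\ \ge\ E^*\int\Lambda_{A(s)}(G^*(s))\,ds-o_P(\rho)$.

The bound in (V) follows from (H4) when $f$ is uniformly bounded. [LSW] use it for every $p$, as the case $m=2$ of their Lemma B4.

Condition (E) says that the expansion B1 can be used under $E^*$, in one direction. [LSW] take this step in Case 2 of the proof of Theorem 1. There their Lemma A1, which concerns the linear term, is applied to the bootstrap mean of the actual statistic. Condition (E) is trivial if $\hat e^*=G^*$. By convexity, it holds whenever $E^*\int|\hat e^*-G^*|\,|G^*|^{p-1}ds=o_P(\rho)$.

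**Theorem.** *Assume (H1)–(H5) and (V). Then*
$$
\limsup_{n\to\infty}\ \sup_{P\in\mathcal P_0}P\big(\hat\theta>\max\{c_\alpha^*,\ \hat m+\eta\rho\}\big)\le\alpha
$$
*in each of the following cases:*

*(a) $\hat m=E^*\hat\theta^*$ and (E) holds;*

*(b) $\hat m$ is a bootstrap median of $\hat\theta^*$.*

Part (a) is Theorem 1 of [LSW] with its unstated conditions written out.

## 3. Comparison with a log-concave statistic

In this section
$$
\Phi(g)=\int\phi_s(g(s))\,ds,
$$
where the deterministic functions $\phi_s:\mathbb R^J\to\mathbb R$ are $L$-Lipschitz and vanish at $0$. For real random variables, let
$$
W(T,T')=\sup\{|E\psi(T)-E\psi(T')|:\ \psi\text{ is 1-Lipschitz}\}.
$$
For $\mathbf s=(s_1,\dots,s_4)\in S^4$, write $g(\mathbf s)=(g(s_1),\dots,g(s_4))\in\mathbb R^{4J}$. Tensors carry the Euclidean norm. Constants $C$ do not depend on $n$ or $P$.

**Lemma 1.** *Let $U_1,\dots,U_n$ and $V_1,\dots,V_n$ be i.i.d. copies of centered random functions $U,V:S\to\mathbb R^J$. Put*
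$$
\Delta_k=n\int_{S^4}\big|EU(\mathbf s)^{\otimes k}-EV(\mathbf s)^{\otimes k}\big|\,d\mathbf s\quad(k=2,3),\qquad
\Delta_4=n\int E\big(|U|^4+|V|^4\big)\,ds,
$$
*and suppose $\Delta_4<\infty$. Then for every $\delta>0$,*
$$
W\Big(\Phi\big(\textstyle\sum U_i\big),\Phi\big(\sum V_i\big)\Big)\le C_JL\big(\delta+\Delta_2\delta^{-1}+\Delta_3\delta^{-2}+\Delta_4\delta^{-3}\big).
$$

*Proof.* By scaling, take $L=1$. Let $\psi$ be 1-Lipschitz and put $\Psi=\psi\circ\Phi$. Convolve $\psi$ and each $\phi_s$ with a centered Gaussian density of scale $\delta$. This changes $\Psi$ by at most $C\delta$. Afterwards, their derivatives of order $k=1,\dots,4$ are bounded by $C\delta^{1-k}$.

For $g,u\in L^4(S)$ and $1\le k\le4$, the chain rule writes $\frac{d^k}{dt^k}\Psi(g+tu)$ as a sum of boundedly many terms
$$
\psi^{(m)}(\Phi(g+tu))\prod_{l=1}^m\int\big\langle D^{k_l}\phi_{s_l}(g(s_l)+tu(s_l)),\,u(s_l)^{\otimes k_l}\big\rangle\,ds_l ,
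$$
where $k_l\ge1$ and $\sum k_l=k$. In each term, the derivative bounds multiply to $C\delta^{1-m}\prod_l\delta^{1-k_l}=C\delta^{1-k}$. Taylor's formula and Hölder's inequality therefore give
$$
\Big|\Psi(g+u)-\Psi(g)-\sum_{k=1}^3\int_{S^4}\langle B_k(g,\mathbf s),u(\mathbf s)^{\otimes k}\rangle\,d\mathbf s\Big|\le C\delta^{-3}\int|u|^4ds,
$$
with tensors $B_k$ that do not depend on $u$ and satisfy $|B_k|\le C\delta^{1-k}$.

Take the two samples independent, and put $g_i=\sum_{l<i}V_l+\sum_{l>i}U_l$. Then $g_i$ is independent of $(U_i,V_i)$. Expand at $g_i$ and take expectations. The linear terms vanish, and
$$
|E\Psi(g_i+U_i)-E\Psi(g_i+V_i)|\le\frac Cn\sum_{k=2}^4\Delta_k\delta^{1-k}.
$$
Summing over $i$ proves the lemma. ∎

Let $w_1,\dots,w_n$ be i.i.d. and independent of the data, with $w_l+2$ Gamma distributed with shape $4$ and scale $1/2$. This Gamma density is proportional to $t^3e^{-2t}$ on $t>0$, so it is log-concave. Put
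$$
T=\Phi(G),\qquad T^*=\Phi(G^*),\qquad T^\circ=\Phi\Big(\sum_lw_l\hat\xi_l\Big).
$$
The laws of $T^*$ and $T^\circ$ are always taken conditionally on the data, and $E^*$ denotes conditional expectation for both. The law of $T$ is unconditional.

**Lemma 2.** *Under (H4), if $h\le 1$ and $N\ge1$, then*
$$
E\,W(T,T^*)+E\,W(T,T^\circ)\le CLN^{-1/4}.
$$

*Proof.* For $2\le m\le M$ we have $|b_s|^m\le1\{X\in x+hK_0\}+|b_s|^M$. By Fubini's theorem $\int E|b_s|^mds\le Ch^d$, and so
$$
n\int E|\xi_1(s)|^m\,ds\le CN^{1-m/2}. \tag{1}
$$

Next we split the multipliers. Write $w_l=\sum_{i=1}^n\gamma_{il}$, where the $\gamma_{il}$ are independent centered Gamma variables with shape $4/n$ and scale $1/2$. Their cumulants of orders $2,3,4$ are $1/n$, $1/n$ and $3/(2n)$. Then $\sum_lw_l\hat\xi_l=\sum_i\xi_i^\circ$, where the functions $\xi_i^\circ=\sum_l\gamma_{il}\hat\xi_l$ are conditionally i.i.d.

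Both $V=\xi_1^*$ and $V=\xi_1^\circ$ are conditionally centered and satisfy
$$
nE^*V(\mathbf s)^{\otimes k}=\sum_l\hat\xi_l(\mathbf s)^{\otimes k}\quad(k=2,3),\qquad
nE^*|V(s)|^4\le C\sum_l|\hat\xi_l(s)|^4 .
$$
For $\xi_1^*$ this is immediate. For $\xi_1^\circ$ it follows from additivity of cumulants. In particular, for the $j$th coordinate,
$$
nE^*(\xi^\circ_{1j})^4=\tfrac32\sum_l\hat\xi_{lj}^4+\tfrac3n\Big(\sum_l\hat\xi_{lj}^2\Big)^2\le\tfrac92\sum_l\hat\xi_{lj}^4 .
$$

Fix the data, and apply Lemma 1 with either $V$ and with $U$ a fresh copy of $\xi_1$. By (1), $E\Delta_4\le C/N$.

For $k=2,3$, evaluate all functions at $\mathbf s$, and let $\bar E=\int_{S^4}E(\cdot)\,d\mathbf s$. By independence and (1),
$$
\bar E\Big|\sum_l\xi_l^{\otimes k}-nE\xi_1^{\otimes k}\Big|\le\big(n\bar E|\xi_1|^{2k}\big)^{1/2}\le CN^{(1-k)/2}.
$$
The centering costs no more:
$$
\begin{aligned}
\bar E\Big|\sum_l\big(\hat\xi_l^{\otimes k}-\xi_l^{\otimes k}\big)\Big|
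&\le C\,\bar E\big[|G|\,(|\xi_1|+|\bar\xi|)^{k-1}\big]\\
&\le C\big(\bar E|G|^2\big)^{1/2}\big(\bar E|\xi_1|^{2k-2}\big)^{1/2}\le CN^{(1-k)/2}.
\end{aligned}
$$
Here we used Jensen's inequality for $\bar\xi$, the bound $\bar E|G|^2=n\bar E|\xi_1|^2\le C$, and (1) with $N\le n$.

Thus $E\Delta_2\le CN^{-1/2}$ and $E\Delta_3\le CN^{-1}$. Take $\delta=N^{-1/4}$. ∎

**Lemma 3.** *Let $w\in\mathbb R^n$ have a log-concave density $g$. Let $\chi$ be convex with $E|\chi(w)|<\infty$, and put $H(t)=P(\chi(w)\le t)$. Then:*

*(i) $H(E\chi(w))\ge1/e$;*

*(ii) if $H(m)\ge1/e$ and $m<t<t'$, then $H(t')-H(t)\le(t'-t)/(t-m)$.*

*Proof.* The function $g(w)1\{\chi(w)\le t\}$ is log-concave in $(w,t)$. By Prékopa's theorem, $\log H$ is concave. Since $P\{H(\chi(w))\le y\}\le y$ for $y\in[0,1]$, Jensen's inequality gives
$$
\log H(E\chi(w))\ge E\log H(\chi(w))\ge\int_0^1\log y\,dy=-1 .
$$
This proves (i), a form of Grünbaum's inequality. For (ii), use $H\le1$ and then concavity:
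$$
H(t')-H(t)\le\log\frac{H(t')}{H(t)}\le\frac{t'-t}{t-m}\,\log\frac{H(t)}{H(m)}\le\frac{t'-t}{t-m}. \qquad∎
$$

## 4. Proof of the theorem

It suffices to bound the rejection probability along an arbitrary sequence $P=P_n\in\mathcal P_0$.

Let $\ell(t)=t_+^p$ for $t\le\log n$, and continue $\ell$ along its tangent line for $t>\log n$. Define $\phi_s$ in the same way as $\Lambda_{A(s)}$, with $\ell(v_j)$ in place of $(v_j)_+^p$. Then:

- $\phi_s$ is convex and $L$-Lipschitz, with $L=C(\log n)^{p-1}$;
- $\phi_s(v)\le\Lambda_{A(s)}(v)$, with equality if $|v|\le\log n$;
- $|\phi_s(v+y)-\phi_s(v)|\le C|y|(1+|v|)^{p-1}$ if $|y|\le1$.

Define $\Phi$, $T$, $T^*$ and $T^\circ$ from these $\phi_s$.

**Step 1: contact sets.** By (H2) and (H3), with probability tending to one we have, for all $s$ and $j$,
$$
\hat c\ge c_n,\qquad|\hat e(s)|\le\min(c_n/8,\log n),\qquad \tfrac12\le\sigma_{n,j}(s)/\hat\sigma_j(s)\le2 .
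$$
Now $\hat u_j=\hat e_j+(\sigma_{n,j}/\hat\sigma_j)u_j$ and $u_j\le0$. On this event, therefore:

- $\hat u_j\le\hat e_j\le\hat c$ for every $j$;
- $\hat u_j(s)\le c_n/8-c_n/8=0$ for $j\notin A(s)$;
- $\hat u_j(s)\ge-c_n/8-c_n/2\ge-\hat c$ for $j\in A(s)$.

In particular $A(s)\subset\hat A(s)$, and
$$
\hat\theta\le\Phi(\hat e),\qquad
\hat\theta^*\ge\int\Lambda_{A(s)}(\hat e^*(s))\,ds\ge\Phi(\hat e^*). \tag{2}
$$

**Step 2: linearization.** Put $q=\max(2,p-1)$. Rosenthal's inequality, applied conditionally, gives at each $s$
$$
E^*|G^*|^q\le C\Big\{\Big(\sum|\hat\xi_l|^2\Big)^{q/2}+\sum|\hat\xi_l|^q\Big\}\le2C\Big(\sum|\xi_l|^2\Big)^{q/2}.
$$
Applying Rosenthal's inequalities unconditionally, we get
$$
E\int\big(|G|^q+|G^*|^q\big)ds\le C\int\big\{(nE|\xi_1|^2)^{q/2}+nE|\xi_1|^q\big\}ds\le C .
$$
The last bound uses (1), together with (V) when $q>2$. Hence (2), (H1) and the third property of $\phi_s$ give
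$$
\hat\theta\le T+o_P(\rho),\qquad\hat\theta^*\ge T^*-o_P(\rho). \tag{3}
$$
In case (a), (2) and (E) also give
$$
\hat m\ge E^*T^*-o_P(\rho). \tag{4}
$$

**Step 3: the critical value.** By (H5), $LN^{-1/4}/\rho=L(nh^{3d})^{-1/4}\to0$. By Lemma 2, the laws of $T$, $T^*$ and $T^\circ$ are therefore within $o_P(\rho)$ of each other in the distance $W$.

Two laws at distance $W$ have means within $W$ of each other. Testing against a ramp function shows that their distribution functions satisfy $F_1(t)\le F_2(t+\lambda)+W/\lambda$ for all $t$ and all $\lambda>0$.

Fix $0<\epsilon<\min(\eta/8,1/20)$ so small that $\alpha'=\alpha+3\epsilon+8\epsilon/\eta<1$, and put $\lambda=\epsilon\rho$. Let $F$ and $H$ be the distribution functions of $T$ and $T^\circ$. By (3) and the preceding remarks, with probability tending to one the data satisfy $\hat\theta\le T+\lambda$ and, for all $t$,
$$
P^*(\hat\theta^*\le t)\le H(t+2\lambda)+2\epsilon,\qquad H(t)\le F(t+\lambda)+\epsilon . \tag{5}
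$$

Given the data, $T^\circ$ is a convex Lipschitz function of $w$, so Lemma 3 applies to $H$. With probability tending to one,
$$
H(\hat m+2\lambda)\ge1/e . \tag{6}
$$
In case (a), this holds because (4) gives $\hat m+2\lambda\ge E^*T^\circ$, and Lemma 3(i) applies. In case (b), (5) gives $H(\hat m+2\lambda)\ge\frac12-2\epsilon>1/e$.

Work on the intersection of these events, and put $c=\max\{c_\alpha^*,\hat m+\eta\rho\}$. If $c=\infty$, the test does not reject. Otherwise, $c\ge c_\alpha^*$ and (5) give
$$
H(c+2\lambda)\ge1-\alpha-2\epsilon .
$$
Also $(c-2\lambda)-(\hat m+2\lambda)\ge\eta\rho/2$. By (6) and Lemma 3(ii),
$$
H(c+2\lambda)-H(c-2\lambda)\le\frac{4\lambda}{\eta\rho/2}=\frac{8\epsilon}{\eta}.
$$
The second inequality in (5) now yields $F(c-\lambda)\ge1-\alpha'$. Thus $c-\lambda$ is at least the deterministic quantile $t_n=\inf\{t:F(t)\ge1-\alpha'\}$.

Rejection therefore forces $T\ge\hat\theta-\lambda>c-\lambda\ge t_n$. Hence
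$$
P(\hat\theta>c)\le P(T>t_n)+o(1)\le\alpha'+o(1).
$$
Letting $\epsilon\downarrow0$ completes the proof. ∎

**Remark 1.** Gaussian multipliers would leave $\Delta_3$ of order $N^{-1/2}$. The argument would then require $nh^{4d}\to\infty$, which B4 does not imply. Matching third moments is what recovers the full range of bandwidths.

**Remark 2.** By part (b), the original test is valid without (E) whenever, with probability tending to one, $c^*_{\alpha,\eta}$ exceeds the bootstrap median by $\eta'\rho$ for some fixed $\eta'>0$.

## 5. Neither (E) nor (V) can be deleted

This section is not part of the proof. Each example satisfies the printed assumptions A1–A6 and B1–B4 of [LSW], as well as (H1)–(H5). In each, the test rejects a single null distribution with probability tending to one.

In both examples $d=J=1$, $S=[0,1]^2$, $v_{n,1}=0$, $\hat\sigma_1=1$, $r_{n,1}=\sqrt{nh}$ and $\hat c=\log n$. In both, $Eb_s=0$, so $G$ is a statistic.

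### Example 1: (E) fails

Take $p=1$, $M=6$ and $h=1/\lceil n^{1/4}\rceil$. Then B4 holds and (V) is vacuous. Let $X$ be uniform on $[0,1]$, and let $Y$ be an independent fair sign. Let $I(x)$ be the interval $[kh,(k+1)h)$, $k\in\mathbb Z$, that contains $x$. Put
$$
b_s(Z)=h^{1/4}Y\,1\{X\in I(x)\},\qquad D=1\{X_1\le h^{1/8}\},\qquad
\sqrt{nh}\,\hat v=G+h^{5/8}-nD .
$$
For $x<1$ we have $EG^2=h^{1/2}$, $EG^4\le4h$ and $E(G^*)^4\le Ch$. Summing over the $1/h$ cells gives $\sup|G|+\sup|G^*|=O_P(1)$. Also $D=D^*=0$ with probability tending to one, and $h^{5/8}=o(\rho)$. So the assumptions hold.

Here $T=\int G_+$. By symmetry and Hölder's inequality, $a:=ET\ge h^{1/4}/4$. Put $T'=\int(G+h^{5/8})_+$. By symmetry, $ET'\ge a+h^{5/8}/2$.

Changing one observation changes $T$ and $T'$ by at most $2h^{3/4}/\sqrt n$. By the Efron–Stein inequality, both have variance at most $2h^{3/2}$. Since $N^{-1/4}=O(h^{3/4})$, Lemma 2 then gives $E^*|T^*-a|=O_P(h^{3/4})$.

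For large $n$ we have $|G^*|\le n$. So on $\{D=0\}$ we have $\hat\theta=T'$ and $\hat\theta^*\le(1-D^*)T^*$. Moreover $P^*(D^*=1)=h^{1/8}(1+o_P(1))$. It follows that
$$
c_\alpha^*\le a+O_P(h^{3/4}),\qquad
E^*\hat\theta^*\le a-\big(\tfrac14-o_P(1)\big)h^{3/8},\qquad
\hat\theta\ge a+\big(\tfrac12-o_P(1)\big)h^{5/8}.
$$
Since $\eta h^{1/2}=o(h^{3/8})$, the rejection probability tends to one.

### Example 2: (V) fails

Take $p=9$ and $M=22$. Let $X$ have density $f(x)=1/(2\sqrt x)$ on $(0,1]$. Let $Y$ be uniform on $[0,1]$ and independent of $X$. Its binary digits give independent fair signs $R_1(Y),R_2(Y),\dots$, and we set $R_0=0$. For an integer $K$, put
$$
b_s(Z)=h^{1/44}R_{\lceil K\tau\rceil}(Y)\,1\{x\in[h,2h],\ X\in[h,2h]\},\qquad
\sqrt{nh}\,\hat v=G+h .
$$
Assumption A6(i) and (H4) hold because $h^{1/2}f\le1/2$ on $[h,2h]$. Also $\hat e-G=h$ and $\hat e^*=G^*$, so (H1) and (E) hold as $h\to0$.

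First fix $h$ and $K$. On $[h,2h]\times(0,1]$, the function $G$ is constant on each of $K$ equal blocks. As $n\to\infty$, its $K$ values converge in law to independent copies of $\omega\zeta$, where $\zeta$ is standard normal and $\omega^2=(\sqrt2-1)h^{-5/11}$. The same holds conditionally for $G^*$, with convergence of moments, because the summands are bounded.

Now let $n\to\infty$ and then $K\to\infty$, and apply the law of large numbers. The statistic $\hat\theta$ is asymptotically at least $hE(\omega\zeta+h)_+^9$. The bootstrap mean of $\hat\theta^*$ and each fixed quantile are asymptotically at most $hE(\omega\zeta)_+^9$. By convexity, the difference is at least
$$
9h^2\omega^8E\zeta_+^8\asymp h^{2/11},
$$
which exceeds $2\eta h^{1/2}$ for small $h$.

So for each small $h$ there is a $K(h)$ with the following property. For all large $n$, with probability at least $1-h$, the test rejects and $\sup|G|+\sup|G^*|\le\sqrt{\log n}$. Let $h=h_n\to0$ slowly enough, with $K=K(h_n)$. Then the remaining assumptions hold, and the rejection probability tends to one.
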